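\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Spectral gap of translation-invariant random PEPS\\ at fixed physical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the projected entangled pair state (PEPS) obtained by placing one and the same random tensor at every site of a two-dimensional torus. Fix any physical dimension $d\geq2$ and let the bond dimension $D$ be large. We prove that, with high probability, the parent Hamiltonian of range $\mathcal O(\log^4D)$ has a unique ground state and a spectral gap on all large tori simultaneously. The correlation length is at most $(1+o(1))/\log D$. Earlier results required $d$ to exceed a power of $D$, or to grow with the lattice.

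The proof adapts the combinatorial moment method for trace invariants of Wigner tensors. It shows that a block of polylogarithmic size is almost an isometry, up to four invertible operators located at its corners. The entries of the tensor need not be Gaussian.
\end{abstract}

\tableofcontents

\section{Introduction}

Projected entangled pair states \cite{VC} describe a quantum state on the square lattice by a single tensor. This tensor has one physical index, of dimension $d$, and four bond indices, of dimension $D$. Each PEPS is a ground state of a local operator, its parent Hamiltonian \cite{PVCW}. In one dimension, the analogous construction gives a gapped Hamiltonian for almost every tensor \cite{FNW}. In two dimensions there are critical PEPS \cite{VWPC}, and the existence of a gap is undecidable in general \cite{Sca}. Finding conditions that ensure a gap is one of the basic problems of the subject \cite{CGP}.

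One may then ask whether a \emph{typical} PEPS is gapped and has short-range correlations. Lancien and P\'erez-Garc\'ia \cite{LP} studied this question for a Gaussian tensor. They proved that the parent Hamiltonian is gapped when $d$ exceeds a high power of $D$, and that the transfer operator is gapped when $d$ and $D$ grow polynomially with the size of the lattice. In applications, however, $d$ is fixed by the system and $D$ is the large parameter. In this regime, replica computations and simulations by Gonz\'alez-Garc\'ia et al.\ \cite{GG} predict a short correlation length. To our knowledge, neither this prediction nor the gap has been proved for any fixed $d$. We prove both for every $d\geq2$.

There are two difficulties. When $d\ll D^4$, a single tensor is far from injective, so the stability of the gap around isometric tensors \cite{SPC} does not apply to it. Moreover, the same $dD^4$ random variables are repeated over an unbounded volume, so one cannot average site by site as in random tensor networks \cite{Hay}.

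Networks built from many copies of one random tensor are the trace invariants studied by Bonnin \cite{Bon}. His method expands their moments over partitions and bounds the number of free indices by Euler's formula, so that only doubled trees survive. A parity argument then shows that two invariants cannot be glued into one doubled tree, which controls the fluctuations. We apply these two ideas separately to the horizontal and to the vertical indices of a piece of the lattice, for moments of growing order.

\subsection{Model and main results}

\paragraph{Random tensor.}
Fix $d\geq2$ and a real or complex random variable $\xi$ with
\[
\EE\xi=0,\qquad \EE|\xi|^2=1,\qquad \EE\exp(|\xi|^\kappa)<\infty\quad\text{for some }\kappa>0 .
\]
Let $A=(A^s_{i_1i_2i_3i_4})$, with $s\leq d$ and $i_1,\dots,i_4\leq D$, have independent entries distributed as $\xi$. The lower indices are attached to the left, right, bottom and top bonds of a site.

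Asymptotic notation refers to $D\to\infty$, and $D$ is always assumed large. Constants $C$ depend only on $d$ and on the law of $\xi$. \emph{With high probability} means with probability at least $1-\exp(-\log^2D)$. We use three scales,
\[
f=\lfloor(\log D)^{1/4}\rfloor,\qquad L=\lceil\log^2D\rceil,\qquad K=2L^2 .
\]

\paragraph{State and parent Hamiltonian.}
Placing $A$ at each site of the torus $(\Z/n\Z)^2$ and summing over the bond indices gives a vector $\psi_n\in(\C^d)^{\otimes n^2}$. The \emph{legs} of a set of sites $R$ are the bonds with exactly one end in $R$. Contracting the inner bonds of $R$ gives a linear map
\[
V_R:\bigotimes_{\text{legs of }R}\C^D\longrightarrow\bigotimes_{x\in R}\C^d .
\]

\begin{definition}[Parent Hamiltonian]
Let $h_R$ be the orthogonal projection onto $(\operatorname{Ran}V_R)^\perp$. We set $H_n=\sum_Rh_R$, where $R$ runs over the $n^2$ squares of side $2K$ in the torus.
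\end{definition}

By construction $H_n\geq0$ and $H_n\psi_n=0$.

\begin{theorem}[Spectral gap]\label{thm:gap}
With high probability, the following holds for all $n\geq4K$. The vector $\psi_n$ is nonzero and spans $\ker H_n$, and all the other eigenvalues of $H_n$ are at least $1-o(1)$, uniformly in $n$.
\end{theorem}

Correlations decay on a much shorter scale than the range of $H_n$. Write $\langle O\rangle=\langle\psi_n,O\psi_n\rangle/\|\psi_n\|^2$, and let $\operatorname{dist}$ be the $\ell^\infty$ distance on the torus.

\begin{theorem}[Correlation length]\label{thm:corr}
Fix $\varepsilon\in(0,1)$. With high probability, for all $n\geq4K$ and all operators $O,O'$ supported on disjoint sets of sites $X,X'$,
\[
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\leq C'\,\|O\|\,\|O'\|\,D^{-(1-\varepsilon)\operatorname{dist}(X,X')},
\]
where $C'$ depends only on $A$, $|X|$ and $|X'|$.
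\end{theorem}

\paragraph{Patches and runs.}
Consider the doubled tensor
\[
E=\frac1{dD^2}\sum_{s=1}^d\overline{A^s}\otimes A^s,
\]
which carries a pair of indices $(i',i)$ on each bond. With $\omega_{i'i}=D^{-1/2}\delta_{i'i}$, we have $\EE E=\omega^{\otimes4}$.

\begin{definition}[Patch]
A patch is a finite set $S\subset\Z^2$ each of whose legs is declared open or closed. Place $E$ on the sites of $S$, contract the inner bonds, contract each closed leg with $\omega$, and multiply by $D^{1/2}$ for each open leg. The result is an operator $\rho(S)$ on $\bigotimes_{\text{open legs}}\C^D$, with row indices $i'$ and column indices $i$. The operator $W(S)$ is defined in the same way, with $E-\EE E$ in place of $E$.
\end{definition}

Both operators are Hermitian, and they do not change when the patch is translated. If all legs are open, then $\rho(S)$ is a positive multiple of $V_S^*V_S$. We write $Z\approx_\eta Z'$ when $\exp(-\eta)Z'\leq Z\leq\exp(\eta)Z'$.

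A \emph{block} is a rectangle with width in $[L,2L]$, height in $[L^2,2L^2]$, and all legs open. Theorem \ref{thm:gap} is deduced from the following description of blocks.

\begin{proposition}[Factorization over the corners]\label{prop:block}
With high probability, every block $B$ satisfies
\[
\rho(B)\approx_{o(1)}\sigma_1\otimes\sigma_2\otimes\sigma_3\otimes\sigma_4\otimes\mathrm{Id},
\]
uniformly in $B$. Each $\sigma_i$ is positive definite and acts on the legs within distance $4f^2$ of the $i$-th corner.
\end{proposition}

Randomness enters only through two lemmas. A \emph{run} of a patch is a maximal horizontal or vertical interval of its sites. It ends in two legs, and we call it \emph{closed}, \emph{half-open} or \emph{open} when zero, one or two of them are open. Let $a(S)$ be the number of closed runs and $b(S)$ the number of open runs, both directions included.

\begin{lemma}[Fluctuations of a patch]\label{lem:patch}
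There is $P=(\log D)^C$ such that, with high probability, every nonempty patch $S$ contained in a $K\times K$ square satisfies
\[
\|W(S)\|\leq d^{-|S|/2}\,D^{2b(S)-a(S)}\,P^{\,r}.
\]
Here $r$ may be taken to be either the number of horizontal runs or the number of vertical runs of $S$.
\end{lemma}

Half-open runs gain no power of $D$, which is why the corners survive in Proposition \ref{prop:block}. To invert the corner operators we need a lower bound. Set
\[
\lambda_\pm=\prod_{i\geq1}(1\pm d^{-i/2})^2\in(0,\infty).
\]

\begin{lemma}[Invertibility of a row]\label{lem:row}
Let $T_k$ be a row of $k$ sites whose left and bottom legs are open and whose other legs are closed. With high probability,
\[
\lambda_-/2\leq\rho(T_k)\leq2\lambda_+\qquad\text{for all }k\leq4f^2,
\]
and the same holds for the rotations and reflections of $T_k$.
\end{lemma}

\subsection{Going further}
\begin{enumerate}
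\item Our results concern large $D$. They say nothing about a random tensor with, for instance, $d=D=2$.
\item By counting dimensions, $V_R$ cannot be injective for a square of side less than $4\log D/\log d$. We do not know whether a range of this order is enough for the gap.
\item On $\Z^3$ one expects nontrivial operators along the edges of a block, and not only at its corners. The gap would then require a further argument.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:tools} collects deterministic facts about patches and a counting lemma. Section \ref{sec:proofs} contains the proofs of the statements above. A computation in free probability is postponed to the appendix.

\section{Patches and gluings}\label{sec:tools}

\subsection{Generalities about patches}

A subset $S$ of a patch $U$ inherits the status of the legs that it shares with $U$. We call $S$ a \emph{subpatch} if its legs towards $U\setminus S$ are declared closed, and a \emph{window} if they are declared open. Subsets are subpatches unless stated otherwise.

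The operators of a subpatch are extended by the identity to all the open legs of $U$. This amounts to placing $\omega^{\otimes4}$ on the sites of $U\setminus S$. Hence, with $W(\emptyset)=\rho(\emptyset)=\mathrm{Id}$,
\begin{equation}\label{eq:expand}
\rho(U)=\sum_{S\subset U}W(S).
\end{equation}
If two subpatches are disjoint and not adjacent, then $W$ and $\rho$ of their union are tensor products.

\begin{lemma}[Locality]\label{lem:local}
Let $T$ be a window of $U$, let $N\subset T$, and let $c,c'>0$. If $c\,\rho(T\setminus N)\leq\rho(T)\leq c'\rho(T\setminus N)$, then
\[
c\,\rho(U\setminus N)\leq\rho(U)\leq c'\rho(U\setminus N).
\]
\end{lemma}

\begin{proof}
Contract the copies of $A$ on $U\setminus T$. View the result as a map $V$ from the legs of $U\setminus T$ that are open in $U$ to all its other indices, physical ones included. Attaching the doubled network of $U\setminus T$ to an operator $Z$ on the open legs of $T$ gives a positive multiple of
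\[
(V\otimes\mathrm{Id})^*(Z\otimes\mathrm{Id})(V\otimes\mathrm{Id}).
\]
This operation is linear and preserves the order. It sends $\rho(T)$ to $\rho(U)$ and $\rho(T\setminus N)$ to $\rho(U\setminus N)$.
\end{proof}

\subsection{Partitions and Euler's formula}

Let $\xi_1,\dots,\xi_m$ be entries of $A$ or their conjugates. The moment-cumulant formula reads
\begin{equation}\label{eq:cum}
\EE[\xi_1\cdots\xi_m]=\sum_\pi\prod_{I\in\pi}\operatorname{cum}(\xi_i:i\in I),
\end{equation}
where $\pi$ runs over the partitions without singletons. A term vanishes unless, in each part of $\pi$, all the variables come from the same entry. The \emph{excess} of $\pi$ is
\[
e=\sum_{I\in\pi}(|I|-2)=m-2|\pi| .
\]
Cumulants of order two have modulus at most $1$. Those of order $j\geq3$ have modulus at most $j^j\,\EE|\xi|^j\leq(Cj)^{Cj}$. So each term of \eqref{eq:cum} is bounded by $(2m)^{Ce}$.

In our traces, the horizontal indices arrange the $m$ variables in disjoint cycles of length at least two. We call the edges of these cycles \emph{steps}, and their vertices, which are the summation indices, \emph{joints}. Each step carries an arrow from its left index to its right index.

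Gluing the steps of each part of $\pi$ according to their arrows gives a multigraph $G_\pi$ with $|\pi|$ edges. Its vertices are the horizontal indices that remain free. Let $\chi$ be its number of edges minus its number of vertices. By Euler's formula, a connected component contributes at least $-1$ to $\chi$, with equality exactly for a tree. The same construction applies to the vertical indices.

Now mark $t$ joints, at least one on each cycle. We say that $\pi$ is \emph{reduced} if no part of size two consists of two steps that meet at an unmarked joint with opposite arrows.

A \emph{pattern} consists of a cutting of the cycles into segments, a direction on each segment, and a grouping of the segments into classes, the segments of a class having the same length. Superposing the directed segments of each class defines a partition and a glued graph. Neither depends on the arrows. The next lemma is a form of the usual reduction of non-backtracking walks to diagrams, see \cite{FS}.

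\begin{lemma}[Counting gluings]\label{lem:count}
If $\pi$ is reduced, then $\pi$ and $G_\pi$ arise from a pattern with at most $4t+6\chi+9e$ segments. There are at most $(2m)^{2p}$ patterns with at most $p$ segments.
\end{lemma}

\begin{proof}
Call an edge of $G_\pi$ \emph{heavy} if its part has size at least three. Call a vertex \emph{special} if it is the image of a marked joint or an end of a heavy edge. There are at most $t'=t+2e$ special vertices.

Since $\pi$ is reduced, the cycles do not backtrack at the other vertices, which therefore have degree at least two. As $\sum_v(\deg v-2)=2\chi$, at most $2\chi+t'$ vertices have degree three or more. Cut $G_\pi$ at these vertices and at the special ones. Each component contains a special vertex, so this splits $G_\pi$ into at most $(2\chi+2t')+\chi$ chains.

Cut the cycles at the corresponding joints. Each segment then runs once through a whole chain. A chain is covered by exactly two segments, unless it is a heavy edge. The number of segments is thus at most $2(3\chi+2t')+e$, as claimed.

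Finally, a pattern is determined by listing, for each segment, its first step, its direction, and the first step of the first segment of its class. This gives at most $(2m^2+1)^p$ patterns.
\end{proof}

\section{From the moments to the gap}\label{sec:proofs}

In this section $q=2K^3$.

\subsection{Proof of Lemma \ref{lem:patch}}

By symmetry, let $r$ be the number of horizontal runs. Write $a=a(S)$ and $b=b(S)$. The normalizing factor in $W(S)$ is $d^{-|S|}D^{-2|S|+b-a}$.

The trace $\Tr W(S)^q$ involves $m=2q|S|$ variables. They come in \emph{twins}: one entry of $\overline A$ and one of $A$ for each site of each copy of $S$. Subtracting $\EE E$ subtracts the covariance of each pair of twins. By inclusion-exclusion, $\EE\Tr W(S)^q$ is therefore given by \eqref{eq:cum}, summed over all indices and restricted to the partitions in which \emph{no part is a pair of twins}. Fix such a partition $\pi$.

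\paragraph{Physical indices.}
There is one physical index for each pair of twins. Each of them is identified by $\pi$ with another one, since otherwise its twins would form a part. At most $q|S|/2$ physical indices remain free.

\paragraph{Bond indices.}
A closed or open horizontal run produces $q$ cycles, and a half-open one produces a single cycle. Let $b_h$ and $c_h$ be the numbers of open and half-open horizontal runs, and let $\chi_h$ refer to the horizontal graph. We claim that
\begin{equation}\label{eq:delta}
\delta:=\chi_h+e/2+c_h+qb_h\geq0 .
\end{equation}
Every component of $G_\pi$ contributes at least $-1$ to $\chi_h+e/2$. At most $c_h+qb_h$ components contain a cycle that does not come from a closed run. It is enough to show that each other component contributes at least $0$. This is clear unless it is a tree.

Suppose first that this tree comes from a single cycle. The steps of $A$ and the steps of $\overline A$ form two directed walks with the same endpoints. In a tree, both must be the geodesic between these points. The parts are then pairs of twins, which is excluded.

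The tree therefore comes from several cycles, and two of them share an edge. A closed walk crosses each edge of a tree an even number of times, so the corresponding part has size at least four. It contributes at least $1$ to $e/2$, which proves \eqref{eq:delta}.

The same inequality holds for the vertical quantities $\chi_v,b_v,c_v$. The number of free bond indices is $2|\pi|-\chi_h-\chi_v$, and $c_h+c_v\leq2K^2$. Taking the normalization into account, the contribution of $\pi$ is at most
\[
(2m)^{Ce}\,d^{-q|S|/2}D^{q(b-a)-e-\chi_h-\chi_v}
\leq(2m)^{Ce}\,D^{2K^2-\delta}\big(d^{-|S|/2}D^{2b-a}\big)^q .
\]

\paragraph{Summation.}
Mark the $2qr$ horizontal joints located at the ends of the runs. Opposite arrows meet only there, so every $\pi$ is reduced. There are at most $qr$ horizontal cycles, whence $-\chi_h\leq qr$. By \eqref{eq:delta}, $\delta$ is an integer with
\[
\chi_h\leq\delta,\qquad e\leq2(\delta+qr).
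\]
By Lemma \ref{lem:count}, at most $(2m)^{C(\delta+qr)}$ partitions have a given value of $\delta$. Since $m\leq4K^5$, we have $(2m)^C\leq D/2$. Also $D^{2K^2}\leq3^q$. Summing over $\delta$ gives
\[
\EE\Tr W(S)^q\leq2\Big(3\,(2m)^{Cr}d^{-|S|/2}D^{2b-a}\Big)^q .
\]
As $q$ is even, Markov's inequality shows that the bound of the lemma fails with probability at most $2\exp(-q)$, for a suitable $P$. Up to translation there are at most $17^{K^2}$ patches, and a union bound concludes. \qed

\subsection{Proof of Lemma \ref{lem:row}}

A lower bound on the spectrum requires cancellations. We obtain them by comparing $\rho(T_k)$ with a free model, through an approximate version of Haagerup's inequality \cite{Haa}. The use of non-backtracking polynomials and of tangles is borrowed from \cite{FS,BC}.

\paragraph{Paths.}
Number the factors of $(\C^D)^{\otimes(k+1)}$ from $0$ to $k$. Let $X_{j,s}$ act on the factors $0$ and $j$ by
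\[
\langle i_2,i_4|X_{j,s}|i_1,i_3\rangle=D^{-1}A^s_{i_1i_2i_3i_4}.
\]
Then $\EE X_{j,s}^*X_{j,s}=\EE X_{j,s}X_{j,s}^*=\mathrm{Id}$, and $\rho(T_k)=p_k(X)$, where
\[
p_k(X)=d^{-k}\sum_{s_1,\dots,s_k}X_{1,s_1}^*\cdots X_{k,s_k}^*X_{k,s_k}\cdots X_{1,s_1}.
\]
Regard the letter $X_{j,s}$ as a move from height $j-1$ to height $j$, and $X_{j,s}^*$ as the reverse move. A \emph{path} is a word which, read from right to left, is a sequence of consecutive moves from height $0$ to height $0$. The \emph{symbol} of a letter is the value of $s$ together with the presence or absence of a star. There are $2d$ symbols, and a path is determined by its symbols.

A \emph{dimer} in a word $u$ is a pair of adjacent letters that are adjoint to each other. Set
\[
U_u=\sum_{\mathcal D}(-1)^{|\mathcal D|}\,(u\text{ with the dimers of }\mathcal D\text{ erased}),
\]
where $\mathcal D$ runs over the sets of disjoint dimers. Erasing a dimer from a path gives a path. By triangularity, a linear combination of paths of length at most $\ell$ can be written as $\sum_uc_uU_u$, over paths of length at most $\ell$.

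\paragraph{A norm bound.}
Let $1\leq\ell\leq8f^3$ and $Y=\sum_uc_uU_u(X)$, where the sum is over the paths of length exactly $\ell$ and the $c_u$ are deterministic. We claim that, after increasing $P$,
\begin{equation}\label{eq:haag}
\mathbb P\big(\|Y\|>P\|c\|_2\big)\leq2\exp(-q).
\end{equation}

Expand $\EE\Tr(YY^*)^{q/2}$ over $q$ paths, and over the partitions $\pi$ of their $m=q\ell$ letters. Making a dimer a part of $\pi$ has the same effect as erasing it, because its expectation is $\mathrm{Id}$. By inclusion-exclusion, we are left with the partitions in which no part is a dimer of one of the $q$ paths. We may also assume that $s$ is constant on each part.

The indices of the factor $0$ form one horizontal cycle. Mark its $q$ joints between consecutive paths. Inside a path, two adjacent letters with opposite arrows have the same $j$. If they formed a part, they would be a dimer. Hence $\pi$ is reduced.

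Let $g=\chi+1\geq0$ be the dimension of the cycle space of the connected graph $G_\pi$. Each of the factors $1,\dots,k$ gives one vertical cycle or one unconstrained index. By Euler's formula, at most $|\pi|+k$ vertical indices are free. Apart from the coefficients $c_u$, the term is thus bounded by
\begin{equation}\label{eq:term}
(2m)^{Ce}D^{-m}D^{|\pi|+1-g}D^{|\pi|+k}=(2m)^{Ce}D^{k+1-e-g}.
\end{equation}

Now fix the pattern given by Lemma \ref{lem:count} and sum over the paths. They are determined by one symbol for each part. Call one of the $q$ paths \emph{tangled} if two of its steps lie in the same part. This depends only on the pattern.

There are at most $3e+2g$ tangled paths. Indeed, at most $3e$ paths use a heavy edge. Any other tangled path is a non-backtracking walk that repeats an edge, so its edges contain a cycle of $G_\pi$. Choose one such cycle for each of these $z$ paths. Every edge lies in at most two of the chosen cycles. So a linear relation modulo $2$ that involves one cycle involves all those sharing an edge with it, and at least two cycles in total. Minimal relations therefore have disjoint supports, the space of relations has dimension at most $z/2$, and $g\geq z/2$.

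Fix the symbols of the parts that meet a tangled path. There are at most $(2d)^{\ell(3e+2g)}$ choices. Bound the coefficient of each tangled path by $\|c\|_2$. Every remaining symbol occurs in at least two distinct untangled paths, once in each. Summing over these symbols one at a time with the Cauchy--Schwarz inequality gives a factor at most $\|c\|_2$ for each untangled path. With \eqref{eq:term} and Lemma \ref{lem:count}, we obtain
\[
\EE\Tr(YY^*)^{q/2}\leq\|c\|_2^q\,D^{k+1}(2m)^{8q}\sum_{e,g\geq0}\Big(\frac{(2m)^C(2d)^{3\ell}}{D}\Big)^{e+g}.
\]
Since $\ell=o(\log D)$, the last sum is at most $2$. Moreover $D^{k+1}\leq3^q$. Markov's inequality gives \eqref{eq:haag}.

\paragraph{Conclusion.}
Write $(\lambda_+-p_k)^f=\sum_uc_uU_u$, over paths of length at most $2kf\leq8f^3$. Appendix \ref{app} shows that $\|c\|_2\leq(\lambda_+-\lambda_-)^f$. Applying \eqref{eq:haag} to each length, we get
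\[
\|\lambda_+-\rho(T_k)\|\leq\big((8f^3+1)P\big)^{1/f}(\lambda_+-\lambda_-)=(1+o(1))(\lambda_+-\lambda_-).
\]
This implies the stated bounds. The symmetries of the lattice permute the bond indices of $A$ and preserve its law. A union bound over the lengths, over $k$ and over these symmetries ends the proof. \qed

\subsection{Proof of Proposition \ref{prop:block}}

From now on we assume the conclusions of Lemmas \ref{lem:patch} and \ref{lem:row}, and all arguments are deterministic. We shall remove the sites of a block until only its corners remain.

We first sum the bound of Lemma \ref{lem:patch}. Let $T$ be a patch in a $K\times K$ square whose open runs have length at least $L/2$. A subpatch $S$ has $b(S)\leq4|S|/L$, so $D^{2b(S)}\leq d^{|S|/6}$. Let $\mathcal S$ be a family of nonempty subpatches. Assume that, in one fixed direction, each of them has at most $\nu$ runs that are not closed. With $P_1=2K^3P$, we have
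\begin{equation}\label{eq:sum}
\sum_{S\in\mathcal S}\|W(S)\|\leq2P_1^{\nu}\,\max_{S\in\mathcal S}\,d^{-|S|/3}D^{-a(S)/2}.
\end{equation}
Indeed, $S$ is determined by its $r$ runs in that direction, and there are at most $K^3$ possible runs. Hence
\[
\sum_{S\in\mathcal S}D^{-a(S)/2}P^r\leq(1+K^3P)^\nu(1+PD^{-1/2})^{K^3}\leq2P_1^\nu .
\]
Set $\eta_0=d^{-f/5}$. This is smaller than any negative power of $\log D$.

\paragraph{Two open sides.}
A \emph{Young patch} is a set $Y\subset\{1,\dots,K\}^2$ that is stable under decreasing either coordinate. Its left and bottom legs are open and its other legs are closed. We use the same name for its images under the symmetries of the lattice. If $Y$ has $r$ rows, each of length at most $4f^2$, we can remove them from the top with Lemmas \ref{lem:row} and \ref{lem:local}. This gives
\begin{equation}\label{eq:rows}
(\lambda_-/2)^r\leq\rho(Y)\leq(2\lambda_+)^r .
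\end{equation}
Let $Q=\{(i,j):i,j\geq1,\ ij\leq4f^2\}$. We claim that every Young patch satisfies
\begin{equation}\label{eq:young}
\rho(Y)\approx_{K^2\eta_0}\rho(Y\cap Q),\qquad D^{-o(1)}\leq\rho(Y)\leq D^{o(1)} .
\end{equation}
The second assertion follows from the first and from \eqref{eq:rows}, since $f^2=o(\log D)$.

For the first, suppose $Y\not\subset Q$, and let $x=(i,j)\in Y$ maximize $ij$. Then $Y\setminus\{x\}$ is a Young patch, and it suffices to prove $\rho(Y)\approx_{\eta_0}\rho(Y\setminus\{x\})$. By symmetry assume $i\geq j$, so that $i>2f$. Put $\beta=\lfloor fj/i\rfloor$, which satisfies $\beta\leq f$ and $\beta<j/2$. Consider the window
\[
T=\{(i',j')\in Y:\ i'\geq i-f,\ j'\geq j-\beta\}.
\]
It is a Young patch. As $i'j'\leq ij$, its sites satisfy
\[
j'\leq j+\frac{fj}{i-f}<j+2\beta+2,\qquad i'\leq i+\frac{\beta i}{j-\beta}\leq i+2f .
\]
So $T$ has $r\leq3(\beta+1)$ rows, each of length at most $3f+1$.

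By \eqref{eq:expand}, $\rho(T)-\rho(T\setminus\{x\})$ is the sum of $W(S)$ over the subpatches containing $x$. If such an $S$ has no closed run, then all its runs reach the left or the bottom side of $T$. It then contains the rectangle between the corner of $T$ and $x$, so $|S|\geq f(\beta+1)$. By \eqref{eq:sum} and \eqref{eq:rows},
\[
\frac{\|\rho(T)-\rho(T\setminus\{x\})\|}{\lambda_{\min}(\rho(T\setminus\{x\}))}
\leq2\Big(\frac{2P_1}{\lambda_-}\Big)^{3(\beta+1)}\max\big(d^{-f(\beta+1)/3},D^{-1/2}\big)\leq\frac{\eta_0}2 .
\]
We used $\log P_1=\mathcal O(\log\log D)$. Lemma \ref{lem:local} now gives \eqref{eq:young}.

\paragraph{Three open sides.}
Let $R$ be a rectangle of width in $[L,2L]$ and height at most $K$, whose top legs are closed and whose other legs are open. We claim that
\begin{equation}\label{eq:three}
\rho(R)\approx_{3K^3\eta_0}\rho(Y_1\cup Y_2),\qquad D^{-o(1)}\leq\rho(R)\leq D^{o(1)},
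\end{equation}
where $Y_1,Y_2$ are Young patches contained in the copies of $Q$ at the two bottom corners. Again, the first assertion implies the second.

We proceed from the top. Suppose that the current patch consists of the first $j$ rows of $R$, with a Young diagram contained in a copy of $Q$ resting on each end of row $j$. Initially both diagrams are empty.

Let the window $T$ be row $j$ without its first and last $4f^2$ sites, and let $x$ be its middle site. The top legs of $T$ are closed, and $|T|\geq L/2$. The set $T\setminus\{x\}$ consists of two Young patches, so $\rho(T\setminus\{x\})\geq D^{-o(1)}$ by \eqref{eq:young}. A subpatch of $T$ containing $x$ has a closed run or at least $L/4$ sites. By \eqref{eq:sum} with $\nu=2$,
\[
\|\rho(T)-\rho(T\setminus\{x\})\|\leq D^{-1/2+o(1)}.
\]
Lemma \ref{lem:local} lets us remove $x$ with error $\eta_0$.

On each side of $x$, the rest of row $j$ and the diagram above it now form a window that is a Young patch. By \eqref{eq:young} and Lemma \ref{lem:local}, we may reduce each window to its intersection with the copy of $Q$ at its corner. We reach the initial situation with $j-1$ in place of $j$, with a total error at most $3K^2\eta_0$. At most $K$ iterations prove \eqref{eq:three}.

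\paragraph{Four open sides.}
Let $B$ be a block, and let $B'$ be $B$ without its middle row. Then $\rho(B)-\rho(B')$ is the sum of $W(S)$ over the subpatches $S$ that meet this row.

For such an $S$, take the maximal interval of rows that contains the middle row and in which every row meets $S$. Let $S_0$ be the portion of $S$ in these rows. Given $S_0$, the rows adjacent to the interval are empty, and $S$ is arbitrary beyond them. Summing over the rest of $S$ therefore gives the operators $\rho$ of two rectangles with three open sides, possibly empty. By \eqref{eq:three},
\[
\|\rho(B)-\rho(B')\|\leq D^{o(1)}\sum_{S_0}\|W(S_0)\| .
\]

We apply \eqref{eq:sum} in the vertical direction. If $S_0$ avoids the top and bottom rows of $B$, all its vertical runs are closed. Taking $\nu=0$, these sets contribute at most $2D^{-1/2}$. Otherwise $|S_0|\geq L^2/3$. Taking $\nu=4L$, these sets contribute at most
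\[
2P_1^{4L}d^{-L^2/9}\leq D^{-1}.
\]
This step is the reason for using tall blocks.

Finally, \eqref{eq:three} gives $\rho(B')\geq D^{-o(1)}$, so $\rho(B)\approx_{\eta_0}\rho(B')$. Applying \eqref{eq:three} to both halves of $B'$ leaves four Young patches, one at each corner. Their operators are positive definite by \eqref{eq:rows}, and the total error is at most $7K^3\eta_0=o(1)$. \qed

\subsection{Proof of Theorem \ref{thm:gap}}

Proposition \ref{prop:block} will show that $\psi_n$ is a small deformation of a product of plaquette states, that is, a semi-injective PEPS in the sense of \cite{MGSC}. The gap then follows from a classical argument \cite{FNW,SPC}. See \cite{KLP} for the general relation between factorization of boundary operators and gaps.

\paragraph{Plaquette states.}
Cut the torus into blocks by horizontal and vertical lines. Since $n\geq4K$, this is possible, and there are at least four blocks in each direction. Cut each side of a block at its middle, and assign each of its legs to the vertex of the grid at the end of its half. The same assignment is used for the two blocks sharing that side.

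By Proposition \ref{prop:block} and polar decomposition, up to a positive scalar,
\[
V_B=J_BM_B\,(\sigma_1\otimes\sigma_2\otimes\sigma_3\otimes\sigma_4\otimes\mathrm{Id})^{1/2},
\]
where $J_B$ is an isometry, $M_B$ is positive, and $\|M_B-\mathrm{Id}\|\leq\eta=o(1)$.

For a vertex $v$ of the grid, place $\sum_i|i\rangle\otimes|i\rangle$ on each bond assigned to $v$, and apply the four operators $\sigma^{1/2}$ of the corners meeting at $v$. This gives a nonzero vector $\varphi_v$. Different vertices use different tensor factors, and up to a positive scalar
\begin{equation}\label{eq:state}
\psi_n=\Big(\bigotimes_BJ_BM_B\Big)\bigotimes_v\varphi_v\neq0 .
\end{equation}

\paragraph{A smaller Hamiltonian.}
Let $R_v$ be the union of the four blocks around $v$. Let $g_v$ be the orthogonal projection onto the vectors
\[
\Big(\bigotimes_{B\subset R_v}J_BM_B\Big)(\varphi_v\otimes\phi),
\]
where $\phi$ is arbitrary on the remaining legs of these four blocks. All the bonds assigned to $v$ are inner bonds of $R_v$. Hence $\operatorname{Ran}V_{R_v}\subset\operatorname{Ran}g_v$.

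The square $R$ of side $2K$ with the same lower left corner as $R_v$ contains $R_v$, so $h_R\geq h_{R_v}\geq1-g_v$. These squares are distinct, and therefore
\[
H_n\geq H':=\sum_v(1-g_v).
\]
A vector of $\ker H'$ lies in the range of every $J_B$. After inverting the maps $J_BM_B$, it has every $\varphi_v$ as a tensor factor. By \eqref{eq:state}, $\ker H'=\C\psi_n$.

\paragraph{The gap.}
Define $g_v^0$ as $g_v$, with each $M_B$ replaced by the identity. These projections commute. Indeed, $g_v^0$ vanishes unless its four blocks are in the ranges of their isometries, and there it acts as the projection onto $\varphi_v$. If an operator is within $\mathcal O(\eta)$ of the identity, applying it to a subspace changes the orthogonal projection onto that subspace by $\mathcal O(\eta)$. Thus $\|g_v-g_v^0\|=\mathcal O(\eta)$.

Suppose that $v\neq v'$ and that $R_v$ and $R_{v'}$ overlap. Let $g_v\wedge g_{v'}$ be the projection onto the intersection of the ranges. As above, this intersection is the image of the vectors $\varphi_v\otimes\varphi_{v'}\otimes\phi$ under the maps $J_BM_B$ of at most seven blocks. So $g_v\wedge g_{v'}$ is within $\mathcal O(\eta)$ of $g_v^0g_{v'}^0$, and
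\[
\|g_vg_{v'}-g_v\wedge g_{v'}\|=\mathcal O(\eta).
\]

For any two orthogonal projections $g,g'$, with $h=1-g$ and $h'=1-g'$, one has \cite[Lemma 6.3]{FNW}
\[
hh'+h'h\geq-\|gg'-g\wedge g'\|\,(h+h').
\]
Each $R_v$ overlaps eight others, and terms with disjoint supports have a nonnegative product. It follows that $H'^2\geq(1-\mathcal O(\eta))H'$. Hence $H_n\geq H'\geq1-\mathcal O(\eta)$ on $\psi_n^\perp$. Since $H_n\psi_n=0$, the theorem is proved. \qed

\begin{remark}
The argument for $H'$ also applies with $M_B^t$ in place of $M_B$, for $0\leq t\leq1$. It gives a uniformly gapped path of local Hamiltonians from $\psi_n$ to a product of plaquette states, embedded by one isometry per block.
\end{remark}

\subsection{Proof of Theorem \ref{thm:corr}}

Expanding in matrix units, we may assume that $O$ and $O'$ are products of one-site operators $O_x$ of norm at most $1$. For complex variables $z_x$, $x\in X\cup X'$, let
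\[
Z(z)=(dD^2)^{-n^2}\Big\langle\psi_n,\prod_x(1+z_xO_x)\,\psi_n\Big\rangle .
\]
This is the network of the tensors $E+z_xE_x$, where $E_x$ is the doubled tensor with $O_x$ inserted, and $z_x=0$ outside $X\cup X'$. Write $E=\omega^{\otimes4}+(E-\EE E)$. Then $Z$ is a sum over the families of disjoint and non-adjacent connected sets $S$, with weights
\[
\zeta(S)=\sum_{N\subset S\cap(X\cup X')}\zeta(S,N)\prod_{x\in N}z_x .
\]
Here $\zeta(S,N)$ is the network with $E_x$ on $N$, $E-\EE E$ on $S\setminus N$, and $\omega$ on the legs of $S$.

\paragraph{Sets of arbitrary size.}
Let $r_h(S)$ and $r_v(S)$ count the horizontal and vertical runs of $S$, a full circle of the torus counting as one run. Averaging over translations, choose a grid of blocks that cuts at most $2|S|/L$ inner bonds of $S$.

Split $S\setminus N$ along this grid. Declare a leg of a piece open when it leads to another site of $S$. The total number $\nu$ of open legs is at most $4|S|/L+4|N|$. If the pieces have $r'$ horizontal runs in total, then
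\[
r'\geq r_h(S)-|N|,\qquad \sum a\geq r'-\nu,\qquad \sum2b\leq\nu .
\]
Each open leg carries $D^2$ pairs of indices. Sum over them, and bound the entries of each piece by its operator norm. Lemma \ref{lem:patch} gives, with constants $C_A\geq1$ depending on $A$,
\[
|\zeta(S,N)|\leq C_A^{|N|}D^{4\nu}d^{-|S|/2}(P/D)^{r'}\leq C_A^{|N|}d^{-|S|/3}(P/D)^{r_h(S)},
\]
where we used $D^{16/L}\leq d^{1/6}$. The same bound holds with $r_v$. Set $r=\max(r_h,r_v)$. On the polydisc $|z_x|\leq(2C_A|X\cup X'|)^{-1}$, we obtain
\[
|\zeta(S)|\leq2d^{-|S|/3}(P/D)^{r(S)} .
\]

\paragraph{Cluster expansion.}
For small $t>0$ and any site $x$,
\begin{equation}\label{eq:tree}
\sum_{S\ni x,\ S\text{ connected}}d^{-|S|/6}t^{r_h(S)}\leq Ct .
\end{equation}
To see this, arrange the horizontal runs of $S$ in a rooted spanning tree. At most $k$ runs of length $k$ contain a given site, and each has at most $2k$ neighboring sites in the adjacent rows. The sum $\gamma_j$ over the trees of depth at most $j$ thus satisfies
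\[
\gamma_{j+1}\leq t\sum_{k\geq1}k\,d^{-k/6}(1+\gamma_j)^{2k},\qquad\gamma_0=0,
\]
and \eqref{eq:tree} follows by induction.

Call two sets incompatible if they overlap or are adjacent, and put
\[
\alpha(S)=\tfrac16|S|\log d,\qquad\theta(S)=(1-\varepsilon)\,r(S)\log D .
\]
By \eqref{eq:tree} with $t=PD^{-\varepsilon}$, for every connected $S$,
\[
\sum_{S'\text{ incompatible with }S}|\zeta(S')|\exp\big(\alpha(S')+\theta(S')\big)\leq\alpha(S).
\]
Under this condition, the theorem of Koteck\'y and Preiss \cite{KP} states that $Z\neq0$ and $\log Z=\sum_{\mathcal C}\Phi(\mathcal C)$. The sum is over clusters, that is, families connected for the incompatibility relation. Each $\Phi(\mathcal C)$ is analytic and depends only on the weights of the sets in $\mathcal C$, and
\[
\sum_{\mathcal C\text{ incompatible with }S}|\Phi(\mathcal C)|\exp\Big(\sum_{S'\in\mathcal C}\theta(S')\Big)\leq\alpha(S).
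\]

A connected set $S'$ meets at most $r(S')$ rows and at most $r(S')$ columns. So a cluster that meets both $X$ and $X'$ has $\sum r(S')\geq\operatorname{dist}(X,X')$.

The joint cumulants of the $O_x$ are the mixed derivatives of $\log Z$ at $0$. By Cauchy's inequalities, they are bounded by a constant $C'$ as in the statement. Those involving sites of both $X$ and $X'$ are bounded by $C'D^{-(1-\varepsilon)\operatorname{dist}(X,X')}$. In the moment-cumulant expansion of $\langle OO'\rangle-\langle O\rangle\langle O'\rangle$, every term contains a cumulant of the second kind. This proves the theorem. \qed

\appendix
\section{The free model of a row}\label{app}

We prove the bound $\|c\|_2\leq(\lambda_+-\lambda_-)^f$ used for Lemma \ref{lem:row}. We refer to \cite{NS} for circular systems, free cumulants and the $S$-transform.

Consider the full Fock space whose orthonormal basis is indexed by the words, with vacuum $\Omega$ and vacuum state $\tau$. Represent each letter $y$ by the creation operator of $y$ plus the annihilation operator of $y^*$. This gives a free circular family $x=(x_{j,s})$. We have $U_{yu}=yU_u-U_{u'}$ if $u=y^*u'$, and $U_{yu}=yU_u$ otherwise. By induction, $U_u(x)\Omega$ is the basis vector $u$. Hence
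\[
\|c\|_2^2=\tau\big((\lambda_+-p_k(x))^{2f}\big).
\]
It remains to show that the law of $p_k(x)$ is supported in $[\lambda_-,\lambda_+]$.

We can write $p_k(x)=d^{-1}\sum_sx_{1,s}^*\,y\,x_{1,s}$, where $y$ is free from the $x_{1,s}$ and has the law of $p_{k-1}(x)$. The free Wick formula gives
\[
\tau(p_k(x)^m)=\sum_{\pi\in NC(m)}\prod_{I\in\pi}d^{1-|I|}\tau(y^{|I|}).
\]
So the $m$-th free cumulant of $p_k(x)$ is $d^{1-m}\tau(y^m)$. In terms of $S$-transforms, this reads
\[
S_k(z)=\frac{S_{k-1}(z/d)}{1+z/d},\qquad\text{whence}\qquad S_k(z)=\prod_{i=1}^k\frac1{1+d^{-i}z}.
\]
The law of $p_k(x)$ is therefore the free multiplicative convolution of the Marchenko--Pastur laws with mean $1$ and variances $d^{-1},\dots,d^{-k}$. The $i$-th of these is supported in $[(1-d^{-i/2})^2,(1+d^{-i/2})^2]$. For positive operators $y_1,y_2$, the spectrum of $y_1^{1/2}y_2y_1^{1/2}$ lies between the product of their minima and the product of their maxima. The claim follows.

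\end{document}
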